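\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The 2HD+a model for $\mathbf{M_W}$, $\mathbf{(g-2)_\mu}$ and Dark Matter:\\
an exact criterion for a stable vacuum and a three-body Higgs decay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two Higgs doublets, a light pseudoscalar $a$ and a stable fermion can provide the
dark matter while shifting the $W$ mass and the muon $g-2$, if the $haa$ coupling
is tuned to zero. We solve this scenario analytically in the alignment limit. We
prove a necessary and sufficient condition for a Higgs spectrum to come from a
tree-level potential whose absolute minimum is the electroweak vacuum. It excludes
the degenerate Type-II benchmark originally proposed, and it gives explicit stable
solutions for both the 2022 and the present data. We also show that the tuning
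leaves a tree-level decay $h\to a\tau^+\tau^-$, which does not vanish when the
other Higgs bosons are heavy. For $M_a=10$--$60$~GeV its width is
$(0.9$--$1.9)\%\times k^2\,\Delta a_\mu/10^{-9}$ of the standard Higgs width,
where $k$ is a ratio of squared masses fixed by a sum rule. Unitarity forbids
$k=0$ for $M_H>730$~GeV.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent The two most precise determinations of the $W$ boson mass, by CDF
\cite{CDF} and by CMS \cite{CMS}, lie above the Standard Model (SM) value
$80.3545\pm0.0057$~GeV \cite{fit} by, respectively,
\begin{equation}
\Delta M_W=79\pm11~{\rm MeV}\quad{\rm and}\quad 6\pm11~{\rm MeV}.
\label{eq:dMW}
\end{equation}
For the muon magnetic moment $a_\mu=\frac12(g-2)_\mu$, the difference between
experiment and theory in 2021 \cite{g21} and in 2025 \cite{g25} was
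\begin{equation}
10^{11}\,\Delta a_\mu=251\pm59\quad{\rm and}\quad 38\pm63 .
\label{eq:damu}
\end{equation}
The recent values agree with the SM. It is therefore useful to have results that
hold whatever the size of the two shifts.

Arcadi and Djouadi \cite{AD}, building on Ref.~\cite{ADQ}, proposed to obtain
the two larger values together with thermal dark matter (DM) in the 2HD+$a$
model. This is a two-Higgs-doublet model (2HDM) with a pseudoscalar singlet and a
singlet fermion \cite{2HDa}. They tuned the $haa$ coupling to be negligible and
scanned around a Type-II and a lepton-specific (Type-X) benchmark.

The Type-II option is in conflict with LHC searches, which the Type-X option
evades because its quark couplings are small \cite{AH,mALm}. Wider scans that
impose unitarity and boundedness of the potential are given in
Refs.~\cite{ABDK,ADP}, and the pure Type-X 2HDM was fitted to both shifts in
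Ref.~\cite{Kim}. Two questions remain.

The first concerns the vacuum. A bounded potential may have deeper minima, and
the theorems that protect the 2HDM against charge or CP breaking \cite{FSB} fail
when a singlet is added \cite{N2HDM}. In the 2HD+$a$ model, the competing
stationary points have been examined case by case \cite{AFHS}. We know of no
closed criterion on the masses.

The second is whether the tuning really hides $a$ from Higgs decays. The most
recent analysis \cite{mALm} considers the loop-induced modes $h\to aa$ and
$h\to Za$, which are tiny at large $\tan\beta$. Decays into a pseudoscalar and a
muon pair were studied in an effective theory, with a free coefficient
\cite{BCS}. To our knowledge, such three-body decays have not been included in
the tuned 2HD+$a$ model.

In this note, we answer both questions in the alignment limit. Section~II derives
a sum rule for the trilinear couplings and proves the stability criterion.
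Section~III uses the criterion to solve for $M_W$, $a_\mu$ and the DM abundance.
Section~IV relates the rate of $h\to a\tau\tau$ to $\Delta a_\mu$, and
section~V concludes. All numbers are evaluations of the formulae shown, with
$v=246.22$~GeV and $M_h=125.1$~GeV.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The 2HD+a model and its vacuum}

The doublets $\Phi_{1,2}$, with $\tan\beta=v_2/v_1\equiv t_\beta$, and the real
singlet $a_0$ have the CP-conserving potential
\begin{align}
V={}&V_{\rm 2HDM}+\tfrac12m_0^2a_0^2+\tfrac14\lambda_aa_0^4
+2\kappa a_0\,{\rm Im}\,\Phi_1^\dagger\Phi_2\nonumber\\
&+a_0^2\left(\lambda_{1P}|\Phi_1|^2+\lambda_{2P}|\Phi_2|^2\right).
\end{align}
Here $V_{\rm 2HDM}$ has a softly broken $Z_2$ symmetry, with the usual couplings
$\lambda_{1\dots5}$ and soft mass $M^2=m_{12}^2/(\sin\beta\cos\beta)$
\cite{2HDM,ABDK}. The CP-odd doublet field $A_0$ mixes with the singlet,
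$A_0=cA-sa$ and $a_0=sA+ca$. We write $s,c,t_\theta$ for the sine, cosine and
tangent of the angle $0<\theta<\frac\pi2$, and take $M_a<M_A$. The diagonal and
off-diagonal entries of the $(A_0,a_0)$ mass matrix are
\begin{gather}
M_0^2=c^2M_A^2+s^2M_a^2,\qquad M_P^2=s^2M_A^2+c^2M_a^2,\nonumber\\
\kappa v=sc\,(M_A^2-M_a^2)=t_\theta(M_0^2-M_a^2).
\label{eq:mix}
\end{gather}
In Type-II and Type-X models, $a$ couples to charged leptons with strength
$g_a m_\ell/v$, where $g_a=s\,t_\beta$. The Dirac DM particle interacts through
$g_\chi a_0\bar\chi i\gamma_5\chi$.

Let $H_1=\cos\beta\,\Phi_1+\sin\beta\,\Phi_2$ and
$H_2=-\sin\beta\,\Phi_1+\cos\beta\,\Phi_2$, and define
\begin{gather}
N=|H_1|^2+|H_2|^2,\quad R=N-\tfrac12v^2,\quad n=|H_2|^2,\nonumber\\
J+iI=H_1^\dagger H_2,\quad D=(N-n)n-J^2-I^2,\nonumber\\
\Sigma=t_\beta|\Phi_1|^2-|\Phi_2|^2/t_\beta=\omega n-2J,
\end{gather}
with $\omega=t_\beta-1/t_\beta$. The Cauchy--Schwarz inequality gives $D\ge0$,
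and hence $I^2\le Nn$. We also need the splittings
\begin{gather}
\delta=M_H^2-M^2,\qquad \Delta_\pm=M_{H^\pm}^2-M^2,\nonumber\\
\Delta_0=M_0^2-M^2 .
\end{gather}
In the alignment limit $\alpha=\beta-\frac\pi2$, the quartic couplings are
\cite{ABDK}
\begin{gather}
\lambda_1v^2=M_h^2+\delta t_\beta^2,\qquad
\lambda_2v^2=M_h^2+\delta/t_\beta^2,\nonumber\\
\lambda_3v^2=M_h^2-\delta+2\Delta_\pm,\nonumber\\
\lambda_4v^2=\Delta_0-2\Delta_\pm,\qquad \lambda_5v^2=-\Delta_0 .
\label{eq:lam}
\end{gather}
As is often done for the 2HDM \cite{HHG}, we drop a constant and arrange $V$ in
terms that vanish in the electroweak vacuum:
\begin{align}
V={}&\frac{M_h^2R^2+\delta\,\Sigma^2}{2v^2}+M^2n
+\frac{2}{v^2}\left(\Delta_\pm D+\Delta_0I^2\right)\nonumber\\
&+2\kappa a_0I+\tfrac12M_P^2a_0^2+\tfrac14\lambda_aa_0^4\nonumber\\
&+a_0^2\left(\lambda_PR+\lambda_P'\Sigma\right).
\label{eq:V}
\end{align}
Here $\lambda_P=\lambda_{1P}\cos^2\beta+\lambda_{2P}\sin^2\beta$ and
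$\lambda'_P=(\lambda_{1P}-\lambda_{2P})\sin\beta\cos\beta$. Expanding
eq.~(\ref{eq:V}) reproduces eq.~(\ref{eq:lam}) and $m_{12}^2$, so this is the
general aligned potential.

Perturbative unitarity requires the following quantities not to exceed $8\pi$ in
modulus (see e.g.\ Ref.~\cite{ABDK}): $\lambda_3\pm\lambda_{4,5}$,
$\lambda_3+2\lambda_4\pm3\lambda_5$, $2\lambda_{1P}$, $2\lambda_{2P}$, and the
eigenvalues of
\begin{equation}
\begin{pmatrix}\lambda_1&\lambda_{4,5}\\ \lambda_{4,5}&\lambda_2\end{pmatrix},
\quad
\begin{pmatrix}
3\lambda_1&2\lambda_3\!+\!\lambda_4&2\lambda_{1P}\\
2\lambda_3\!+\!\lambda_4&3\lambda_2&2\lambda_{2P}\\
2\lambda_{1P}&2\lambda_{2P}&3\lambda_a
\end{pmatrix}.
\end{equation}
We call $\Lambda_{\max}$ the largest of these moduli. In particular,
\begin{equation}
\lambda_1\le\tfrac{8\pi}3,\qquad |\lambda_5|\le\tfrac{8\pi}3,\qquad
|\lambda_P|\le4\pi .
\label{eq:uni}
\end{equation}

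Eq.~(\ref{eq:V}) contains the terms
$h(\frac12g_{00}A_0^2+\kappa A_0a_0+\lambda_Pv\,a_0^2)$, with
$vg_{00}=M_h^2+2\Delta_0$. The coefficients of $\frac12ha^2$ and $haA$ are
therefore
\begin{align}
g_{haa}&=s^2g_{00}-2sc\,\kappa+2c^2\lambda_Pv,\nonumber\\
g_{haA}&=-sc\,g_{00}+(c^2-s^2)\kappa+2sc\,\lambda_Pv .
\end{align}
Using eq.~(\ref{eq:mix}), the known tuning $g_{haa}=0$ \cite{ADQ,AH} reads
\begin{equation}
\lambda_Pv^2=t_\theta^2\left(M^2-M_a^2-\tfrac12M_h^2\right).
\label{eq:tune}
\end{equation}
The singlet quartic couplings cancel in one combination of the two vertices,
which gives the sum rule
\begin{gather}
c\,g_{haA}-s\,g_{haa}=c\kappa-s\,g_{00}=s\,k\,M_A^2/v,\nonumber\\
k\equiv\frac{M^2-\Delta_0-M_h^2-M_a^2}{M_A^2}\,.
\label{eq:sum}
\end{gather}
Unless $k=0$, no choice of $\lambda_{1P}$ and $\lambda_{2P}$ removes both.

We now state the stability criterion. Choose a ceiling
$\bar\lambda\ge M_h^2/v^2$ for $\lambda_1$, and set
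$\bar\delta=(\bar\lambda v^2-M_h^2)/t_\beta^2$ and
\begin{gather}
\mu^2(\delta)=\tfrac12\left[M_h^2+\delta+W(\delta)\right],\nonumber\\
W(\delta)=\sqrt{(M_h^2+\delta t_\beta^2)(M_h^2+\delta/t_\beta^2)}\,.
\end{gather}
\emph{Fix $\beta$, $\theta$ and positive Higgs masses, with $M_a\le\frac12M_h$
and $M_H^2>\bar\delta$. There is an aligned potential with this spectrum, with
$g_{haa}=0$ and $\lambda_1\le\bar\lambda$, and with the electroweak vacuum as an
absolute minimum, if and only if}
\begin{equation}
\min\left(M_{H^\pm}^2,\;c^2M_A^2+s^2M_a^2\right)\ge M_H^2-\mu^2(\bar\delta).
\label{eq:crit}
\end{equation}

Necessity follows from the standard 2HDM conditions. Let
$d=-\min(0,\Delta_\pm,\Delta_0)\ge0$. Boundedness at $a_0=0$ requires
$\lambda_{1,2}\ge0$ and
$\lambda_3+\min(0,\lambda_4-|\lambda_5|)\ge-\sqrt{\lambda_1\lambda_2}$
\cite{DM,2HDM}. By eq.~(\ref{eq:lam}), the last condition is
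\begin{equation}
2d+\delta-M_h^2\le W(\delta).
\label{eq:bfb}
\end{equation}
Hence $\min(M_{H^\pm}^2,M_0^2)\ge M_H^2-\delta-d\ge M_H^2-\mu^2(\delta)$. Since
$\mu^2$ increases with $\delta$ and $\delta\le\bar\delta$, we obtain
eq.~(\ref{eq:crit}). This part uses neither the tuning nor the bound on $M_a$.

The converse is the new part. Take any $\delta\in[0,\bar\delta]$ for which
eq.~(\ref{eq:crit}) holds with $\mu^2(\delta)$, for instance $\bar\delta$ itself.
Then eq.~(\ref{eq:bfb}) holds: for $d>0$ it is the same inequality, and for $d=0$
it follows from $W\ge M_h^2+\delta$. Take $\lambda_{1P}=\lambda_{2P}$ as given by
eq.~(\ref{eq:tune}), and any
\begin{equation}
\lambda_a\ge\frac{2t_\theta^4}{M_h^2v^2}
\left[\max(d,M_h^2)-\tfrac14M_h^2\right]^2 .
\label{eq:la}
\end{equation}
We show in four steps that $V\ge0$ for all field values, including those that
break charge or CP.

-- \emph{The doublet terms.} From $D\ge0$, and by minimizing over $J$,
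\begin{gather*}
\Delta_\pm D+\Delta_0I^2\ge(\Delta_0+d)I^2-d\left[(N-n)n-J^2\right],\\
\tfrac12\delta\,(\omega n-2J)^2+2dJ^2\ge
\frac{\delta d\,\omega^2n^2}{2(\delta+d)}\,,
\end{gather*}
where the fraction is read as zero if $d=0$. Put
$m^2=M^2-d=\min(M^2,M_{H^\pm}^2,M_0^2)$, so that $0<m^2\le M_0^2$. The first line
of eq.~(\ref{eq:V}) is then at least
$Q/v^2+m^2n+2(M_0^2-m^2)I^2/v^2$, with
\begin{equation}
Q=\tfrac12M_h^2R^2-2dRn+
\Big[2d+\frac{\delta d\,\omega^2}{2(\delta+d)}\Big]n^2 .
\label{eq:Q}
\end{equation}
This quadratic form is non-negative if
$M_h^2\delta\omega^2-4(d-M_h^2)(d+\delta)\ge0$, which is evident for
$d\le M_h^2$. The left-hand side equals $W^2-(2d+\delta-M_h^2)^2$, so for
$d>M_h^2$ the inequality follows from eq.~(\ref{eq:bfb}). Thus $Q\ge0$.

-- \emph{The cubic term.} Using $I^2\le Nn$ and completing the square in $I$,
\begin{gather*}
m^2n+\frac{2}{v^2}(M_0^2-m^2)I^2+2\kappa a_0I\ge-\kappa^2a_0^2\,w(N),\\
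w(N)=\frac{N}{m^2+2(M_0^2-m^2)N/v^2}\,.
\end{gather*}
The function $w$ is concave for $N\ge0$. It therefore lies below its tangent at
$N=\frac12v^2$, that is, $w\le v^2/(2M_0^2)+m^2R/M_0^4$. Since
$M_P^2M_0^2-\kappa^2v^2=M_a^2M_A^2$, we arrive at
\begin{equation}
V\ge\frac{Q}{v^2}+\eta\,a_0^2R+\frac{\lambda_a}{4}a_0^4
+\frac{M_a^2M_A^2}{2M_0^2}\,a_0^2 ,
\label{eq:low}
\end{equation}
where $\eta=\lambda_P-\kappa^2m^2/M_0^4$.

-- \emph{The tuning.} Both terms of $\eta$ grow with the heavy masses, but
eq.~(\ref{eq:tune}) cancels this growth. With eq.~(\ref{eq:mix}),
\begin{gather}
\eta v^2=t_\theta^2\left(d-\tfrac12M_h^2+\sigma M_a^2\right),\nonumber\\
\sigma=\frac{m^2}{M_0^2}\Big(2-\frac{M_a^2}{M_0^2}\Big)-1 .
\end{gather}
As $|\sigma|\le1$ and $M_a\le\frac12M_h$, it follows that
\begin{equation}
d-\tfrac34M_h^2\le\eta v^2/t_\theta^2\le d-\tfrac14M_h^2 .
\label{eq:eta}
\end{equation}

-- \emph{The remaining term.} Only $\eta a_0^2R$ can be negative in
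eq.~(\ref{eq:low}). If $\eta>0$ and $R<0$, then $Q\ge\frac12M_h^2R^2$, and
$V\ge0$ provided $\lambda_a\ge2\eta^2v^2/M_h^2$. If $\eta<0$ and $R>0$, then
$d<\frac34M_h^2$ and $Q\ge\frac12(M_h^2-d)R^2$, and $V\ge0$ provided
$\lambda_a\ge2\eta^2v^2/(M_h^2-d)$. Both requirements follow from
eqs.~(\ref{eq:la}) and (\ref{eq:eta}). For the second, one uses
$(\frac34M_h^2-d)^2/(M_h^2-d)\le\frac9{16}M_h^2$. This completes the proof.

The tuning introduced to suppress $h\to aa$ thus also protects the vacuum. For the
unitarity ceiling $\bar\lambda=8\pi/3$ and $\tan\beta\ge20$, one has
\begin{equation}
\mu(\bar\delta)\simeq230~{\rm GeV},\qquad |\delta|<(36~{\rm GeV})^2 ,
\label{eq:mu}
\end{equation}
so that $M\simeq M_H$. Eq.~(\ref{eq:la}) is then met by
$\lambda_a=0.3\,t_\theta^4$ if $d\le M_h^2$, and by $\lambda_a=5\,t_\theta^4$ in
all cases. The full condition $\Lambda_{\max}\le8\pi$ is a separate algebraic
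check.

The criterion restricts the spectra $M_H=M_A$ used in Ref.~\cite{AD}, for which
it requires
\begin{equation}
s^2\,(M_H^2-M_a^2)\le\mu^2(\bar\delta).
\end{equation}
The Type-II fit of $M_W$ in that work has $M_H=M_A=1.2$~TeV, $s=0.5$ and
$M_a\le100$~GeV. Its potential is unbounded from below unless $\tan\beta<1.21$, or
$\tan\beta<1.5$ if one allows $\bar\lambda=4\pi$. The $(g-2)_\mu$ fit needs
$\tan\beta$ of several tens, so this benchmark cannot give both effects at once.
More generally, $M_H=M_A$ with $s\ge0.5$, $M_a\le\frac12M_h$ and
$\tan\beta\ge20$ requires $M_H\le465$~GeV, for any Yukawa type. The remedy is to
raise $M_A$ to about $M_H/c$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Impact on the W boson mass, the muon $\mathbf{g-2}$ and Dark Matter}

Like Ref.~\cite{AD}, we keep the dominant correction to $M_W$, which comes from
the $\rho$ parameter. With $x=M_{H^\pm}^2$ and $y=M_H^2$, the one-loop result
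\cite{Grimus} is\footnote{We use the normalization of Ref.~\cite{Grimus}. The
expression printed in Ref.~\cite{AD} is smaller by a factor $2/\pi$.}
\begin{gather}
\Delta M_W=\frac{M_W^3\,\Delta\rho}{2(2M_W^2-M_Z^2)}
\simeq56.4~{\rm GeV}\times\Delta\rho,\nonumber\\
16\pi^2v^2\Delta\rho=c^2K(M_A^2)+s^2K(M_a^2),\nonumber\\
K(z)=F(x,y)+F(x,z)-F(y,z),
\label{eq:rho}
\end{gather}
where
\begin{align}
F(x,y)&=\frac{x+y}2-\frac{xy}{x-y}\log\frac xy\nonumber\\
&=\frac{x+y}2-\int_0^\infty\!\frac{xy\,du}{(u+x)(u+y)}\,.
\end{align}
The integral form gives
\begin{equation}
\frac{\partial^2F(x,y)}{\partial x^2}
=\int_0^\infty\!\frac{2u\,du}{(u+x)^3}\,\frac{y}{u+y}\,,
\label{eq:conv}
\end{equation}
which is positive and increases with $y$. This has two consequences.

-- $\Delta\rho$ is strictly convex in $x$. It vanishes at $x=y$, the twisted
custodial point \cite{GH}, and grows without bound at large $x$. Every
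$\Delta M_W>0$ is therefore obtained for exactly one $M_{H^\pm}>M_H$, and for at
most one $M_{H^\pm}<M_H$. The first solution always passes the charged part of
eq.~(\ref{eq:crit}). The second passes it only if $M_H^2-M_{H^\pm}^2\le\mu^2$.
For $M_H=1.2$~TeV and $\tan\beta\ge20$, this allows a splitting of at most
23~GeV.

-- For $x>y$, one has $K''(z)>0$, and Jensen's inequality gives
$c^2K(M_A^2)+s^2K(M_a^2)>K(M_0^2)$. The right-hand side is the result of the 2HDM
with the same $V_{\rm 2HDM}$. At fixed $M_H$ and $M_0$, the singlet thus always
lowers the splitting needed for a given $\Delta M_W$. This makes precise a trend
noted in Ref.~\cite{AD}.

The contribution of $a$ to $a_\mu$ in the Type-X model is dominated by the
one-loop diagram and the Barr--Zee diagram with a $\tau$ loop \cite{BZ,AH}. With
$r_\ell=m_\ell^2/M_a^2$ and $M_a\gg m_\mu$, it is $\Delta a_\mu=g_a^2\,C(M_a)$,
where
\begin{gather}
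C=\frac{m_\mu^2}{8\pi^2v^2}\Big[\frac{\alpha_{\rm em}}{\pi}r_\tau{\cal F}(r_\tau)
+r_\mu\Big(\log r_\mu+\frac{11}6\Big)\Big],\nonumber\\
{\cal F}(r)=\int_0^1du\,\frac{\log[u(1-u)/r]}{u(1-u)-r}\,.
\label{eq:C}
\end{gather}
Values of $C$ are listed in Table~\ref{tab:B}. We neglect the $H$ and $A$
contributions. They have opposite signs, and each is a few percent of the $a$
term for the masses used below.

For $g_{haa}=0$ and heavy $H,A,H^\pm$, the leading two-body $s$-wave DM
annihilation channels are $\tau\tau$ and $ha$ \cite{ADP}. With
$P_\phi=(4m_\chi^2-M_\phi^2)^{-1}$,
\begin{align}
\sigma v=g_\chi^2\Big[&\frac{c^2g_a^2m_\tau^2m_\chi^2}{2\pi v^2}(P_a-P_A)^2
\nonumber\\
&+\frac{p_h}{16\pi m_\chi}\,s^2g_{haA}^2P_A^2\Big],
\label{eq:sv}
\end{align}
where $p_h$ is the momentum of the final $h$. The observed abundance of a Dirac
fermion corresponds to $\sigma v\approx4.4\times10^{-26}$~cm$^3$/s \cite{SDB}.

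The requirements can now be solved one after the other. Choose $M_a$ in the range
of Table~\ref{tab:B}, together with $\theta$, $M_H$, $M_A$, $m_\chi$ and positive
values of the two shifts. Then $\Delta a_\mu$ fixes $\tan\beta$, and $\Delta M_W$
fixes $M_{H^\pm}>M_H$. For a given $\delta$, eq.~(\ref{eq:tune}) fixes
$\lambda_P$ and eq.~(\ref{eq:sv}) fixes $g_\chi$. No step disturbs an earlier one.
By section~II, \emph{this solution can be realized with an absolutely stable
vacuum and $\lambda_1\le\bar\lambda$ if and only if}
\begin{equation}
c^2M_A^2+s^2M_a^2\ge M_H^2-\mu^2(\bar\delta).
\end{equation}
At large $\tan\beta$, this condition is practically independent of both shifts.
Their size is limited only by perturbativity and by other measurements. The small
overlap seen in the scan of Ref.~\cite{AD} therefore does not signal a conflict
between them.

\begin{table}[t]
\begin{ruledtabular}
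\begin{tabular}{lcccccc}
$M_a$ [GeV] & 10 & 20 & 30 & 40 & 50 & 60\\ \hline
$10^{12}\,C$ & 0.79 & 0.59 & 0.40 & 0.29 & 0.22 & 0.17\\
${\cal P}$ & 0.862 & 0.647 & 0.446 & 0.283 & 0.165 & 0.087\\
$B$ [\%] & 1.87 & 1.87 & 1.90 & 1.68 & 1.29 & 0.86\\
\end{tabular}
\end{ruledtabular}
\caption{The $(g-2)_\mu$ coefficient of eq.~(\ref{eq:C}), the phase-space factor
of eq.~(\ref{eq:P}) and the coefficient of eq.~(\ref{eq:main}).}
\label{tab:B}
\end{table}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
 & P1 & P2 & P3\\ \hline
$M_A$ [GeV] & 580 & 580 & 803\\
$M_{H^\pm}$ [GeV] & 586 & 516 & 691\\
$\tan\beta$ & 130 & 51 & 130\\
$g_\chi$ (estimate) & 0.16 & 0.30 & 0.19\\ \hline
$\lambda_3$ & 3.34 & 0.79 & 7.76\\
$\lambda_4$ & $-3.04$ & $-0.50$ & $-3.65$\\
$\lambda_5$ & $-0.04$ & $-0.04$ & $-3.86$\\
$\Lambda_{\max}$ & 7.5 & 6.2 & 13.9\\ \hline
$\Delta M_W$ [MeV] & 79 & 6 & 79\\
$10^{11}\Delta a_\mu$ & 249 & 38 & 249\\
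$k$ & 0.69 & 0.69 & 0.00\\
$\Gamma(h\to a\tau\tau)/\Gamma_h^{\rm SM}$ & 2.2\% & 0.34\% & $\approx0$\\
\end{tabular}
\end{ruledtabular}
\caption{Three absolutely stable Type-X points with $M_H=M=500$~GeV,
$M_a=20$~GeV, $\sin\theta=0.5$, $m_\chi=150$~GeV, $\lambda_{1,2}=0.258$,
$\lambda_{1P}=\lambda_{2P}\simeq1.33$ and $\lambda_a=1$. The last row is the
right-hand side of eq.~(\ref{eq:main}).}
\label{tab:P}
\end{table}

Table~\ref{tab:P} gives three examples. All have $d=0$, satisfy
eq.~(\ref{eq:la}) and respect $\Lambda_{\max}<8\pi$. Points P1 and P3 reproduce
the larger values in eqs.~(\ref{eq:dMW}) and (\ref{eq:damu}), and P2 the recent
ones. They illustrate the construction and are not the outcome of a global fit.
We have not tested them against lepton universality, flavor data or multi-$\tau$
searches, which are restrictive at large $\tan\beta$ \cite{ADQ,Iguro}, nor against
DM searches.

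%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Impact on the Higgs boson decays}

The decay $h\to a\tau^+\tau^-$ proceeds through a virtual $a$ or $A$ of squared
momentum $q^2=m_{\tau\tau}^2$. We take $M_A>M_h$ and drop terms of relative order
$m_\tau^2/M_h^2$, which include the emission of $a$ from a $\tau$ line. Up to a
phase, the amplitude is $(m_\tau t_\beta/v)\,\bar u\gamma_5v_\tau$ times
\begin{align}
&\frac{c\,g_{haA}}{q^2-M_A^2}-\frac{s\,g_{haa}}{q^2-M_a^2}\nonumber\\
&\quad=\frac{s}{q^2-M_A^2}
\left[\frac{kM_A^2}{v}+g_{haa}\frac{M_A^2-M_a^2}{q^2-M_a^2}\right],
\label{eq:amp}
\end{align}
where we used the sum rule (\ref{eq:sum}). The factor $M_A^2$ in the vertex
compensates the heavy propagator. The first term therefore survives both the
tuning and the limit of large $M_A$ at fixed $g_a$.

We now set $g_{haa}=0$. A residual coupling $|g_{haa}|\le10^{-3}M_h$, as allowed
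in Refs.~\cite{AD,ADP}, changes the amplitude by less than $2\%/|k|$ when
$|q^2-M_a^2|>(40~{\rm GeV})^2$.

Let $z=q^2/M_h^2$, $r=M_a^2/M_h^2$ and $\ell=[(1+r-z)^2-4r]^{1/2}$. The spin sum
gives $2q^2$, and the phase space is $(dq^2/2\pi)(\ell/8\pi)(1/8\pi)$. Dividing by
the SM width $\Gamma_{\tau\tau}=m_\tau^2M_h/(8\pi v^2)$, we find
\begin{equation}
\frac1{\Gamma_{\tau\tau}}\frac{d\Gamma}{dz}=
\frac{g_a^2k^2M_h^2}{16\pi^2v^2}\,\frac{z\,\ell}{(1-zM_h^2/M_A^2)^2}
\label{eq:spec}
\end{equation}
for $0\le z\le(1-\sqrt r)^2$. The last denominator is at most one, and
$\int z\,\ell\,dz={\cal P}(r)/6$ with
\begin{equation}
{\cal P}(r)=1+9r-9r^2-r^3+6r(1+r)\log r .
\label{eq:P}
\end{equation}
Consequently,
\begin{equation}
\frac{\Gamma(h\to a\tau\tau)}{\Gamma_{\tau\tau}}\ge
\frac{g_a^2k^2M_h^2}{96\pi^2v^2}\,{\cal P}(r),
\label{eq:width}
\end{equation}
with equality up to terms of order $M_h^2/M_A^2$. The same ratio holds for any
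light fermion, with its own reduced coupling in place of $g_a$.

This width and $\Delta a_\mu$ are both proportional to $g_a^2$, which can be
eliminated. With ${\rm BR}_{\rm SM}(h\to\tau\tau)=6.26\%$ \cite{YR4}, the Type-X
model predicts
\begin{equation}
\frac{\Gamma(h\to a\tau^+\tau^-)}{\Gamma_h^{\rm SM}}\ge
B(M_a)\,k^2\,\frac{\Delta a_\mu}{10^{-9}}\,,
\label{eq:main}
\end{equation}
where $B=1.71\times10^{-14}\,{\cal P}/C$ is given in Table~\ref{tab:B}. It is
nearly constant between 10 and 40~GeV, because the loss of phase space offsets the
larger coupling needed for $a_\mu$. In this range, the 2021 value of
$\Delta a_\mu$ implies a ratio of $(4$--$5)\%\times k^2$. For comparison, the
residual coupling $g_{haa}=10^{-3}M_h$ gives
${\rm BR}(h\to aa)\lesssim3\times10^{-4}$.

It remains to see how small $k$ can be. For heavy states, $k\simeq1+s^2$ if
$M_A=M_H$, and $k\simeq c^2$ if $M_0=M_H$. It vanishes only when
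\begin{equation}
c^2M_A^2=2M^2-M_h^2-(1+s^2)M_a^2 .
\label{eq:blind}
\end{equation}
This is a second tuning, and point P3 shows that it is possible. It is not
possible for a heavy doublet. Put $U=8\pi v^2$ and take $M_a\le\frac12M_h$.
Eqs.~(\ref{eq:lam}), (\ref{eq:uni}) and (\ref{eq:tune}) give
\begin{equation}
\Delta_0\le\frac U3,\qquad t_\theta^2\le\frac{U/2}{M^2-\frac34M_h^2}\,,
\end{equation}
while eq.~(\ref{eq:mix}) gives $M_A^2\le(M^2+\Delta_0)(1+t_\theta^2)$. Inserting
these in the definition of $k$, we obtain
\begin{equation}
k\ge\frac{M^2-\frac13U-\frac54M_h^2}{M^2+\frac13U}\cdot
\frac{M^2-\frac34M_h^2}{M^2-\frac34M_h^2+\frac12U}
\label{eq:kmin}
\end{equation}
whenever the first numerator is positive, that is, for $M>727$~GeV. By
eq.~(\ref{eq:mu}), $M$ and $M_H$ then differ by less than 1~GeV if
$\tan\beta\ge20$. The bound is about $0.18$, $0.47$ and $0.65$ for $M_H=1$, $1.5$
and $2$~TeV, and it tends to one at large mass.

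We thus have two alternatives. \emph{Either $M_H<730$~GeV, or a contribution of
$a$ to $a_\mu$ forces the decay $h\to a\tau\tau$, at a rate bounded from below by
eqs.~(\ref{eq:main}) and (\ref{eq:kmin}).} The first case is the one to be probed
by electroweak pair production of the new Higgs bosons \cite{Iguro}.

Since $a\to\tau\tau$ dominates, the signal is $h\to4\tau$. One pair is resonant.
The other has the broad spectrum (\ref{eq:spec}), which peaks near
$q^2=\frac12M_h^2$ for a light $a$. Either pair can be replaced by muons, at the
cost of a factor $m_\mu^2/m_\tau^2$. The rates in Table~\ref{tab:P} are below the
12\% limit on undetected Higgs decays \cite{ATLASh}. Existing $4\tau$ searches
\cite{ATLAS4t} assume two resonances of equal mass and would have to be recast, so
we claim no exclusion.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

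We have given an analytic treatment of the aligned 2HD+$a$ model with a light
pseudoscalar and a vanishing $haa$ coupling. A single inequality on the masses,
eq.~(\ref{eq:crit}), decides whether the electroweak vacuum can be the absolute
minimum of the potential. At large $\tan\beta$, it rules out heavy degenerate
spectra with large mixing. When it holds, the $W$ mass, the muon $g-2$ and the DM
abundance each fix one parameter.

The tuning that removes $h\to aa$ leaves the decay $h\to a\tau\tau$, whose rate is
tied to $\Delta a_\mu$ by eq.~(\ref{eq:main}). For $k$ of order one, the
branching ratio is at the percent level for shifts
$\Delta a_\mu\approx10^{-9}$, which present data still allow. Removing it takes a
second tuning, which unitarity forbids for $M_H>730$~GeV.

These results assume exact alignment and use the tree-level potential. Loop
corrections will move the boundaries when the quartic couplings approach their
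unitarity limits. Extending the LHC searches for $h\to4\tau$ and $h\to2\mu2\tau$
to one resonant and one non-resonant pair would test the scenario directly.

\begin{thebibliography}{99}

\bibitem{CDF} CDF Collaboration, Science {\bf 376}, 170 (2022).

\bibitem{CMS} CMS Collaboration, Nature {\bf 652}, 321 (2026), arXiv:2412.13872.

\bibitem{fit} J.~de Blas {\it et al.}, arXiv:2112.07274.

\bibitem{g21} Muon $g-2$ Collaboration, Phys.\ Rev.\ Lett.\ {\bf 126}, 141801
(2021); T.~Aoyama {\it et al.}, Phys.\ Rept.\ {\bf 887}, 1 (2020).

\bibitem{g25} Muon $g-2$ Collaboration, arXiv:2506.03069;
R.~Aliberti {\it et al.}, arXiv:2505.21476.

\bibitem{AD} G.~Arcadi and A.~Djouadi, arXiv:2204.08406.

\bibitem{ADQ} G.~Arcadi, A.~Djouadi and F.~Queiroz, arXiv:2112.11902.

\bibitem{2HDa} S.~Ipek, D.~McKeen and A.~E.~Nelson, Phys.\ Rev.\ D {\bf 90},
055021 (2014); D.~Goncalves, P.~Machado and J.~M.~No, Phys.\ Rev.\ D {\bf 95},
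055027 (2017); M.~Bauer, U.~Haisch and F.~Kahlhoefer, JHEP {\bf 05}, 138 (2017).

\bibitem{AH} S.~Argyropoulos and U.~Haisch, arXiv:2202.12631.

\bibitem{mALm} G.~Arcadi and A.~Djouadi, arXiv:2612.16884.

\bibitem{ABDK} G.~Arcadi, N.~Benincasa, A.~Djouadi and K.~Kannike,
Phys.\ Rev.\ D {\bf 108}, 055010 (2023), arXiv:2212.14788.

\bibitem{ADP} G.~Arcadi, A.~Djouadi and S.~Profumo, arXiv:2606.23457.

\bibitem{Kim} J.~Kim, S.~Lee, P.~Sanyal and J.~Song, arXiv:2205.01701.

\bibitem{FSB} A.~Barroso, P.~M.~Ferreira and R.~Santos, arXiv:hep-ph/0507224.

\bibitem{N2HDM} M.~M\"uhlleitner, M.~Sampaio, R.~Santos and J.~Wittbrodt,
arXiv:1612.01309.

\bibitem{AFHS} T.~Abe, M.~Fujiwara, J.~Hisano and Y.~Shoji, arXiv:1910.09771.

\bibitem{BCS} A.~Biek\"otter, M.~Chala and M.~Spannowsky, arXiv:2203.14984.

\bibitem{2HDM} G.~C.~Branco {\it et al.}, Phys.\ Rept.\ {\bf 516}, 1 (2012).

\bibitem{HHG} J.~F.~Gunion, H.~E.~Haber, G.~Kane and S.~Dawson,
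{\it The Higgs Hunter's Guide} (1990).

\bibitem{DM} N.~G.~Deshpande and E.~Ma, Phys.\ Rev.\ D {\bf 18}, 2574 (1978).

\bibitem{Grimus} W.~Grimus, L.~Lavoura, O.~M.~Ogreid and P.~Osland,
J.\ Phys.\ G {\bf 35}, 075001 (2008).

\bibitem{GH} J.-M.~G\'erard and M.~Herquet, Phys.\ Rev.\ Lett.\ {\bf 98}, 251802
(2007).

\bibitem{BZ} S.~M.~Barr and A.~Zee, Phys.\ Rev.\ Lett.\ {\bf 65}, 21 (1990);
D.~Chang, W.-F.~Chang, C.-H.~Chou and W.-Y.~Keung, Phys.\ Rev.\ D {\bf 63},
091301 (2001).

\bibitem{SDB} G.~Steigman, B.~Dasgupta and J.~F.~Beacom, Phys.\ Rev.\ D {\bf 86},
023506 (2012).

\bibitem{Iguro} S.~Iguro, T.~Kitahara, M.~S.~Lang and M.~Takeuchi,
arXiv:2304.09887.

\bibitem{YR4} D.~de Florian {\it et al.}, arXiv:1610.07922.

\bibitem{ATLASh} ATLAS Collaboration, Nature {\bf 607}, 52 (2022).

\bibitem{ATLAS4t} ATLAS Collaboration, arXiv:2503.05463 and arXiv:2603.08323;
CMS Collaboration, arXiv:2508.06947.

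\end{thebibliography}

\end{document}
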